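\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\lie}{\mathfrak}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Vectors fixed by a Levi subgroup:\\ a short proof of Smilga's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
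Smilga determined the irreducible representations of a simple real Lie algebra in which the centralizer of a Cartan subspace kills a nonzero vector. We give a short proof of his theorem, for all real forms. The invariant vectors are built as Cartan products of eigenvectors found in exterior powers, and the obstructions come from explicit one-parameter subgroups and one reflection. The proof needs no tableau combinatorics, no path model and no computer calculation.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $G_\RR$ be a semisimple real Lie group, $MA$ the centralizer of a maximal split torus, and $V$ a real representation of $G_\RR$. The restricted Weyl group acts on the fixed space $V^{MA}$. Smilga \cite{Smi16} showed that if its longest element acts nontrivially, then $G_\RR\ltimes V$ contains a nonabelian free group that acts properly on $V$ and has Zariski-dense linear part. To apply this criterion, one must first know whether $V^{MA}$ is nonzero.

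For split groups this is a question about the zero-weight space, on which the action of the longest element was studied by Le~Floch and Smilga \cite{LS18}. For arbitrary groups it was answered by Smilga \cite{Smi20}. In type $A$, his proof analyses fillings of Young diagrams. In types $B$, $C$ and $D$, it derives a theory of doubled Young tableaux from Littelmann's path model, and then exhibits nine families of such tableaux. In the exceptional types, it relies on branching computations by machine. We know of no other proof. The aim of this paper is to obtain the same classification from standard facts about flag varieties and exterior powers.

\subsection{Basic notations}

\begin{enumerate}
\item $\lie g_\RR$ is a simple real Lie algebra and $\lie g$ is its complexification. We write $\lie l$ for the centralizer in $\lie g$ of a Cartan subspace of $\lie g_\RR$, and $\lie h\subset\lie l$ for a Cartan subalgebra of $\lie g$.
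\item The simple roots $\Pi=\{\alpha_1,\dots,\alpha_r\}$, the fundamental weights $\varpi_i$ and the coordinates $\lambda=\sum\lambda_ie_i$ are those of \cite{Bou}. In type $A$ we have $\sum\lambda_i=0$. In types $B$, $C$, $D$ we put $\lambda_i=0$ for $i>r$.
\item $P$ and $Q$ are the weight and root lattices, and $P^+$, $Q^+$ are their sets of dominant elements. In the classical types, $\lambda\in Q$ means that the $\lambda_i$ are integers, with even sum in types $C$ and $D$.
\item Representations are complex and finite-dimensional. $V_\lambda$ is the irreducible one with highest weight $\lambda\in P^+$, and $V^{\lie l}$ is the subspace of $V$ killed by $\lie l$.
\item The algebras $\lie{sp}(p,r-p)$ and $\lie{sp}_{2r}(\RR)$ are real forms of $C_r$.
\end{enumerate}

\subsection{Statement of main result}

\begin{mainthm}[Smilga \cite{Smi20}]
The set $\M:=\{\lambda\in P^+ \mid V_\lambda^{\lie l}\neq0\}$ is described as follows.
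\begin{enumerate}
\item[(i)] If $\lie g$ is simple and classical, $\M$ consists of the $\lambda\in Q^+$ that satisfy the condition in Table~\ref{tab}.
\item[(ii)] If $\lie g$ is exceptional and $\lie g_\RR$ is compact, $\M=\{0\}$.
\item[(iii)] If $\lie g$ is exceptional and $\lie g_\RR$ is noncompact, $\M=Q^+$.
\item[(iv)] If $\lie g$ is not simple, that is, if $\lie g_\RR$ has a complex structure, $\M=Q^+$.
\end{enumerate}
\end{mainthm}

\begin{table}[ht]
\centering
\caption{The classical real forms.}\label{tab}
\smallskip
\begin{tabular}{llll}
\toprule
$\lie g$ & $\lie g_\RR$ & Range & Condition on $\lambda\in Q^+$\\
\midrule
$A_{n-1}$ & $\lie{su}(p,n-p)$ & $0\le 2p<n$ & $\lambda_{n-2p}\ge0\ge\lambda_{2p+1}$\\
 & $\lie{su}(p,p)$, $\lie{sl}_n(\RR)$ & & none\\
 & $\lie{sl}_m(\HH)$ & $n=2m$ & $\sum_{i=2}^{m+1}\lambda_i\ge0\ge\sum_{i=m}^{2m-1}\lambda_i$\\
\midrule
$B_r$ & $\lie{so}(p,2r+1-p)$ & $0\le p\le r$ & $\lambda_{2p+1}=0$, and\\
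 & & & $\lambda_{2r-2p+1}>0$ if $\sum\lambda_i$ is odd\\
\midrule
$C_r$ & $\lie{sp}(1,1)$ & & $\lambda_2$ is even\\
 & $\lie{sp}(p,r-p)$ & $0\le2p\le r$, $(p,r)\ne(1,2)$ & $\lambda_{4p+1}=0$\\
 & $\lie{sp}_{2r}(\RR)$ & & none\\
\midrule
$D_{r\ge3}$ & $\lie{so}(p,2r-p)$ & $0\le p\le r$ & $\lambda_{2p+1}=0$\\
 & $\lie{so}^*(6)$ & & $|\lambda_3|\le\lambda_1-\lambda_2$\\
 & $\lie{so}^*(2r)$ & $r\ge4$ & none\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Strategy of the proof}

As in \cite{Smi20}, where the idea is credited to Vinberg, we start from the fact that a Cartan product of nonzero vectors is nonzero. Applied to invariant vectors, it shows that $\M$ is a monoid, whose generators can however be complicated. The main change is that we multiply \emph{eigenvectors} of $\lie l$, and choose their weights in cyclic order so that they cancel. This bookkeeping, which we call \emph{charge}, lets us work with a few small representations. It handles $\lie{su}(p,q)$, $\lie{sl}_m(\HH)$, $\lie{so}(p,q)$ and the forms of $E_6$ in the same way. When eigenvectors are lacking, we multiply two $\lie l$-stable planes instead. The algebras $\lie{so}^*(2r)$ and the forms of $E_7$ and $E_8$ reduce to smaller Dynkin diagrams.

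These tools are set up in Section~\ref{sec:basic}. Section~\ref{sec:exc} treats the exceptional algebras, Section~\ref{sec:A} type $A$, and Section~\ref{sec:BCD} types $B$, $C$ and $D$.

Several other ingredients are borrowed. The Cartan product of weight vectors, and induction on the rank through the fixed space of a subtorus, both appear in \cite{LS18}. The weights in Lemma~\ref{pieces}, and the parity adjustment that follows it, are essentially those that \cite{Smi20} uses to generate an auxiliary monoid of diagrams. The use of isomorphisms for $\lie{sp}(1,1)$ and $\lie{so}^*(6)$ also comes from there. Our obstructions are instances of the easy half of the Hilbert--Mumford criterion, a standard source of branching inequalities \cite{BS00}. The count in Lemma~\ref{spcount} is a character form of skew Howe duality \cite{How95}. No result of these papers is assumed below.

\section{Basic remarks}\label{sec:basic}

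\subsection{Levi subalgebras and trivial cases}

For $\Theta\subset\Pi$, let $\lie s(\Theta)$ be the semisimple subalgebra generated by the root spaces of $\pm\Theta$, and let $\lie l(\Theta):=\lie h+\lie s(\Theta)$. Up to conjugacy, which does not affect $\M$, we have $\lie l=\lie l(\Theta)$, where $\Theta$ is the set of black nodes of the Satake diagram of $\lie g_\RR$. All descriptions of $\lie l$ below are read off these diagrams \cite[Reference Chapter, Table~9]{OV90}.

\begin{definition}
A set $\Theta\subset\Pi$ is \emph{full} in $\lie g$ if $V_\lambda^{\lie l(\Theta)}\ne0$ for every $\lambda\in Q^+$.
\end{definition}

Fullness passes to subsets, and is preserved by automorphisms of the root system.

Zero is a weight of $V_\lambda$ exactly when $\lambda\in Q$. Hence $\M\subset Q^+$, and the empty set is full. This proves the Main Theorem whenever $\Theta=\emptyset$: for the split forms, for $\lie{su}(p,p)$, for $EII$, and in case~(iv). If $\lie g_\RR$ is compact, then $\lie l=\lie g$ and $\M=\{0\}$. This is case~(ii), and it agrees with Table~\ref{tab} for $p=0$ and for $m=1$. From now on $\lie g$ is simple and $\lie g_\RR$ is noncompact.

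\subsection{Additivity}

Let $\mathcal B$ be the flag variety of $\lie g$. We use the Borel--Weil theorem and the description of the Picard group of $\mathcal B$ in the following form \cite{Jan03,Pop74}: there is a group isomorphism $\lambda\mapsto\mathcal L_\lambda$ from $P$ onto $\operatorname{Pic}\mathcal B$ such that $H^0(\mathcal B,\mathcal L_\lambda)$ is $V_\lambda$ if $\lambda$ is dominant, and zero otherwise.

Multiplication of sections gives an equivariant map $V_\lambda\otimes V_\mu\to V_{\lambda+\mu}$, the \emph{Cartan product}. Since $\mathcal B$ is irreducible, a product of nonzero vectors is nonzero. In particular, $\M$ is closed under addition. We need one refinement, which reflects the factoriality of the ring $\bigoplus_\lambda V_\lambda$.

\begin{lemma}\label{planes}
Let $\varpi$, $\varpi'$ be fundamental weights, and let $X\subset V_\varpi$ and $Y\subset V_{\varpi'}$ be two-dimensional subspaces. If $\varpi=\varpi'$, assume that $X\neq Y$. Then the Cartan product $X\otimes Y\to V_{\varpi+\varpi'}$ is injective.
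\end{lemma}

\begin{proof}
A nonzero element of the kernel must have rank two, so it gives a relation $f_1g_2=f_2g_1$ between bases $(f_1,f_2)$ of $X$ and $(g_1,g_2)$ of $Y$. The class of a nonzero effective divisor on $\mathcal B$ is a nonzero dominant weight, and a fundamental weight is not a sum of two of these. So the divisors of the four sections are prime. As $\operatorname{div}f_1\ne\operatorname{div}f_2$, we get $\operatorname{div}f_1=\operatorname{div}g_1$. Hence $\varpi=\varpi'$ and $g_1=cf_1$ for a scalar $c$. Then $g_2=cf_2$, and $X=Y$.
\end{proof}

\subsection{Charges}

We say that $\chi\in\lie h^*$ \emph{occurs} in a representation $V$ if $V$ contains an $\lie l$-stable line of weight $\chi$. Such a line is killed by $[\lie l,\lie l]$, so $V^{\lie l}\ne0$ if and only if $0$ occurs in $V$.

\begin{definition}
Fix weights $\eps_1,\dots,\eps_m$, and extend them to an $m$-periodic sequence $(\eps_j)_{j\in\ZZ}$. Define $(\sigma_j)_{j\in\ZZ}$ by $\sigma_0=0$ and $\sigma_j-\sigma_{j-1}=\eps_j$. A representation $V$ \emph{has charge} $d\in\ZZ$ if $\sigma_{j+d}-\sigma_j$ occurs in $V$ for every $j\in\ZZ$. A dominant weight $\lambda$ has charge $d$ if $V_\lambda$ does.
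\end{definition}

A representation may have several charges, or none.

\begin{lemma}\label{charge}~
\begin{enumerate}
\item[(i)] If $\lambda$ has charge $d$ and $\sigma_d=0$, then $\lambda\in\M$.
\item[(ii)] If $\lambda$ and $\mu$ have charges $d$ and $d'$, then $\lambda+\mu$ has charge $d+d'$.
\item[(iii)] If a representation $E$ contains $m$ independent $\lie l$-stable lines of weights $\eps_1,\dots,\eps_m$, then for $0\le k\le m$ the representation $\Lambda^kE$ has charge $k$, and its dual has charge $-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $j=0$. For (ii), multiply a line of weight $\sigma_{j+d}-\sigma_j$ in $V_\lambda$ by a line of weight $\sigma_{j+d+d'}-\sigma_{j+d}$ in $V_\mu$. For (iii), the wedge product of the lines numbered $j+1,\dots,j+k$ modulo $m$ has weight $\sigma_{j+k}-\sigma_j$. By complete reducibility under $\lie l$, the opposite weight occurs in the dual.
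\end{proof}

\subsection{Reduction to a subdiagram}

\begin{lemma}\label{glue}
Let $\Theta_1$ and $\Pi'$ be mutually orthogonal subsets of $\Pi$, and let $\Theta_2\subset\Pi'$. If $\Theta_1$ is full in $\lie g$ and $\Theta_2$ is full in $\lie s(\Pi')$, then $\Theta_1\cup\Theta_2$ is full in $\lie g$. In particular ($\Theta_1=\emptyset$), a set that is full in a subdiagram is full in $\lie g$.
\end{lemma}

\begin{proof}
Let $\lie z\subset\lie h$ be the common kernel of the roots in $\Pi'$. The subalgebra $\lie c:=\lie z+\lie s(\Theta_1)$ lies in $\lie l(\Theta_1)$ and commutes with $\lie s(\Pi')$. So for $\lambda\in Q^+$, the space $V_\lambda^{\lie c}$ is a nonzero $\lie s(\Pi')$-module. Its weights lie in $Q$ and vanish on $\lie z$, hence lie in the root lattice $\ZZ\Pi'$. It therefore contains a nonzero vector killed by the Levi subalgebra of type $\Theta_2$ in $\lie s(\Pi')$. That subalgebra and $\lie c$ together span $\lie l(\Theta_1\cup\Theta_2)$.
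\end{proof}

\subsection{An obstruction}

Let $G$ be a connected complex group with Lie algebra $\lie g$, and $L$ the connected subgroup with Lie algebra $\lie l$. Let $T$ be a representation of $G$ containing $V_\lambda$, with highest weight vector $v_\lambda\in V_\lambda$. Let $\pi\colon T\to T^L$ be the $L$-equivariant projection.

\begin{lemma}\label{obstruction}
If $\lambda\in\M$, then some $v\in Gv_\lambda$ satisfies $\pi(v)\ne0$. For such a $v$, the closure of $Lv$ does not contain $0$.
\end{lemma}

\begin{proof}
The orbit $Gv_\lambda$ spans $V_\lambda$, on which $\pi$ is nonzero. Moreover $\pi$ is constant on the closure of each $L$-orbit.
\end{proof}

\section{Exceptional Lie algebras}\label{sec:exc}

The exceptional forms not yet treated have the following sets $\Theta$:
\[
\begin{array}{llll}
EIV,\ EVII,\ EIX\colon & \{\alpha_2,\alpha_3,\alpha_4,\alpha_5\}, \qquad & EIII\colon & \{\alpha_3,\alpha_4,\alpha_5\},\\
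EVI\colon & \{\alpha_2,\alpha_5,\alpha_7\}, & FII\colon & \{\alpha_1,\alpha_2,\alpha_3\}.
\end{array}
\]

\begin{proposition}\label{E6}
The set $\Theta=\{\alpha_2,\alpha_3,\alpha_4,\alpha_5\}$ is full in $E_6$.
\end{proposition}

\begin{proof}
The $27$-dimensional representation $E=V_{\varpi_1}$ is minuscule. Among its weights are
\[
\eps_1=\varpi_1,\qquad \eps_2=\varpi_6-\varpi_1=s_1s_3s_4s_5s_2s_4s_3s_1\varpi_1,\qquad \eps_3=-\varpi_6,
\]
where the $s_i$ are the simple reflections and $\eps_3$ is the lowest weight. These weights are extremal and orthogonal to $\Theta$, so their weight lines are $\lie l$-stable. The representations
\[
V_{\varpi_1}=E,\quad V_{\varpi_3}=\Lambda^2E,\quad V_{\varpi_4}=\Lambda^3E,\quad V_{\varpi_5}=\Lambda^2E^*,\quad V_{\varpi_6}=E^*
\]
all have a charge by Lemma~\ref{charge}(iii). The adjoint representation $V_{\varpi_2}$ has charge $0$, since it contains the centre of $\lie l$. So every $\lambda\in P^+$ has some charge $d$. Then $\sigma_d$, which is one of $0$, $\varpi_1$, $\varpi_6$, is a weight of $V_\lambda$. If $\lambda\in Q$, this forces $\sigma_d=0$.
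\end{proof}

\begin{proposition}\label{F4}
The set $\Theta=\{\alpha_1,\alpha_2,\alpha_3\}$ is full in $F_4$.
\end{proposition}

\begin{proof}
It suffices to find invariants in the four fundamental representations. In $V_{\varpi_1}=\lie g$ they form the centre of $\lie l$, which has dimension $1$. In $E=V_{\varpi_4}$, the zero weight has multiplicity $2$, and the other weights are the short roots, each with multiplicity $1$. The only short root in $\Theta$ is $\alpha_3$. So some nonzero vector of weight $0$ is killed by all three raising operators of $\Theta$, hence by $\lie l$.

For the other two, we use the standard decompositions
\[
\Lambda^2E=\lie g\oplus V_{\varpi_3}\quad(325=52+273),\qquad \Lambda^2\lie g=\lie g\oplus V_{\varpi_2}\quad(1326=52+1274).
\]
Let $V$ be $E$ or $\lie g$, and grade it by the coefficient of $\alpha_4$ in the weights. The pieces $V(j)$ are $\lie l$-modules, and $V(-j)\cong V(j)^*$. Both $V(1)$ and $V(2)$ are nonzero, because $\alpha_4$ and $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ are short roots. Thus $\Lambda^2V$ has two independent invariants, one in $V(1)\otimes V(-1)$ and one in $V(2)\otimes V(-2)$. The summand $\lie g$ accounts for only one.
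\end{proof}

\begin{proof}[Proof of the Main Theorem for exceptional $\lie g$]
Proposition~\ref{F4} settles $FII$. Proposition~\ref{E6} settles $EIV$, hence $EIII$ by passing to a subset, and $EVII$ and $EIX$ by Lemma~\ref{glue}. For $EVI$, the set $\Theta$ lies in the subdiagram $\{\alpha_2,\dots,\alpha_7\}$ of type $D_6$, where it is the set attached to $\lie{so}^*(12)$. It is full there by Proposition~\ref{sostar} below, whose proof does not use this section. Lemma~\ref{glue} applies again.
\end{proof}

\section{Type $A_r$}\label{sec:A}

Let $G=\SL(E)$, with $\dim E=n=r+1$. The group $L$ is the stabilizer in $G$ of the summands of a decomposition of $E$ into \emph{blocks}. For $\lie{su}(p,n-p)$ with $0<2p<n$, the blocks are $2p$ lines and a space $E_0$ of dimension $n-2p$. For $\lie{sl}_m(\HH)$ with $m\ge2$, they are $m$ planes $U_1,\dots,U_m$.

Duality preserves $\M$ and replaces $\lambda_i$ by $-\lambda_{n+1-i}$. In both cases, it exchanges the two inequalities of Table~\ref{tab}.

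\subsection{The necessary conditions}

Call a subspace of $E$ \emph{graded} if it is the sum of its intersections with the blocks.

\begin{lemma}\label{Anec}
Let $1\le d\le j\le n$, and suppose that every $j$-dimensional subspace of $E$ contains a graded subspace of dimension $d$. Then every $\lambda\in\M$ satisfies $\lambda_{j-d+1}+\dots+\lambda_j\le0$.
\end{lemma}

\begin{proof}
Put $\lambda_{n+1}=0$, and realize $V_\lambda$ in $T=\bigotimes_{k=1}^n(\Lambda^kE)^{\otimes(\lambda_k-\lambda_{k+1})}$. The last exponent may be negative, but $\Lambda^nE$ is a line. Scalar matrices act trivially on $T$, so all invertible block-diagonal matrices act through $L$. The vector given by Lemma~\ref{obstruction} has the form
\[
v=\bigotimes_{k=1}^n(x_1\wedge\dots\wedge x_k)^{\otimes(\lambda_k-\lambda_{k+1})}
\]
for a basis $(x_i)$ of $E$. Let $F_k$ be the span of $x_1,\dots,x_k$. Choose a graded $X\subset F_j$ of dimension $d$, and put $d_k=\dim(X\cap F_k)$.

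Let $\gamma(t)$ act by $t$ on $X$ and trivially on a graded complement. As $t\to0$, we have $\gamma(t)(x_1\wedge\dots\wedge x_k)=O(t^{d_k})$, and $\gamma(t)$ acts on $\Lambda^nE$ by exactly $t^{d_n}$. Hence $\gamma(t)v=O(t^N)$, where
\[
N=\sum_k(\lambda_k-\lambda_{k+1})d_k=\sum_k\lambda_k(d_k-d_{k-1})\ \ge\ \lambda_{j-d+1}+\dots+\lambda_j.
\]
The inequality holds because $d_k-d_{k-1}$ is $1$ for $d$ indices $k\le j$, and $0$ otherwise. Since $\gamma(t)v$ does not tend to $0$, we have $N\le0$.
\end{proof}

\subsection{The case $\lie{su}(p,n-p)$}

\begin{proof}[Proof of the Main Theorem for $\lie{su}(p,n-p)$]
Every subspace of dimension $2p+1$ contains a line of $E_0$. So Lemma~\ref{Anec} gives $\lambda_{2p+1}\le0$ for $\lambda\in\M$, and duality gives $\lambda_{n-2p}\ge0$.

Conversely, let $\lambda\in Q^+$ satisfy both inequalities. Its positive coordinates form a partition with at most $2p$ parts, and so do the absolute values of its negative coordinates. Let $(k_a)$ and $(l_b)$ be the column heights of these two partitions. Then
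\[
\lambda=\sum_a\varpi_{k_a}+\sum_b\varpi_{n-l_b},\qquad k_a,l_b\le2p,\qquad \sum_ak_a=\sum_bl_b.
\]
Take for $\eps_1,\dots,\eps_{2p}$ the weights of the $2p$ lines. By Lemma~\ref{charge}, $V_{\varpi_k}=\Lambda^kE$ has charge $k$ and $V_{\varpi_{n-l}}=\Lambda^lE^*$ has charge $-l$, for $k,l\le 2p$. So $\lambda$ has charge $0$ and lies in $\M$.
\end{proof}

\subsection{The case $\lie{sl}_m(\HH)$}

Here $n=2m\ge4$. Let $\omega_i$ span $\Lambda^2U_i$, and let $\eps_i$ be its weight, so that $\sigma_m=0$. The permutations of the blocks lie in $G$ and normalize $\lie l$. So a representation has charge $d$ as soon as some weight $\sum n_i\eps_i$ occurs in it whose integer coefficients have sum $d$ and differ pairwise by at most $1$. Put
\[
c_i:=\min(i-2,\,n-i),
\]
and note that $c_i\equiv i\pmod 2$.

\begin{lemma}\label{pieces}~
\begin{enumerate}
\item[(i)] If $2\le i\le n-2$, $0\le a\le c_i$ and $i+a$ is even, then $\varpi_i+a\varpi_1$ has charge $(i+a)/2$.
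\item[(ii)] If $i,j\in\{1,\dots,n-1\}$ are odd, not both $1$ and not both $n-1$, then $\varpi_i+\varpi_j$ has charge $(i+j)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $b=(i+a)/2$, so that $a<b\le m$. For $0\le k<b$, let $H_k$ be the irreducible $\GL(E)$-module with highest weight $(k+1,1^{2b-k-1})$, and let $H_{-1}=0$. Thus $H_a$ restricts to $V_{\varpi_i+a\varpi_1}$. Pieri's formula gives
\[
S^kE\otimes\Lambda^{2b-k}E\cong H_k\oplus H_{k-1}.
\]
We count the multiplicity of the character $\det_{U_1}\cdots\det_{U_b}$ of $\prod\GL(U_j)$. For a plane $U$, the character $\det_U$ appears in $S^\bullet U\otimes\Lambda^\bullet U$ exactly twice, in bidegrees $(1,1)$ and $(0,2)$. So the multiplicity on the left is $\binom bk$. By induction on $k$, the multiplicity in $H_k$ is $\binom{b-1}k$. This is positive for $k=a$, so $\eps_1+\dots+\eps_b$ occurs in $H_a$.

(ii) Write $i=2k+1$ and $j=2l+1$. Let $I$ consist of the first $k$, and $J$ of the last $l$, elements of $\{2,\dots,m\}$. The hypothesis says that $I\ne J$. So the $\lie l$-stable planes
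\[
X=U_1\wedge\bigwedge_{s\in I}\omega_s\subset\Lambda^iE,\qquad Y=U_1\wedge\bigwedge_{s\in J}\omega_s\subset\Lambda^jE
\]
are distinct. By Lemma~\ref{planes}, $X\otimes Y$ embeds in $V_{\varpi_i+\varpi_j}$. It contains an $\lie l$-stable line of weight $\eps_1+\sum_I\eps_s+\sum_J\eps_s$. The sets $I$ and $J$ are either disjoint or cover $\{2,\dots,m\}$. So the coefficients of this weight all lie in $\{0,1\}$ or all lie in $\{1,2\}$, and their sum is $k+l+1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $\lie{sl}_m(\HH)$]
A hyperplane contains a line of each $U_i$. So Lemma~\ref{Anec} gives $\sum_{i=m}^{2m-1}\lambda_i\le0$ for $\lambda\in\M$, and duality gives the other inequality.

Conversely, let $\lambda=\sum x_i\varpi_i\in Q^+$ satisfy both inequalities. By duality we may assume $x_1\ge x_{n-1}$. From here on we use only that
\begin{equation}\label{eq:H}
\sum_i ix_i\in n\ZZ\qquad\text{and}\qquad \sum_ic_ix_i=2\sum_{i=2}^{m+1}\lambda_i\ge0.
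\end{equation}
The weight $\varpi_1+\varpi_{n-1}$ lies in $\M$, by Lemma~\ref{pieces}(ii). Subtracting it preserves \eqref{eq:H}, because $c_1=-1$ and $c_{n-1}=1$. So we may assume $x_{n-1}=0$. The inequality now reads $x_1\le\sum_{i=2}^{n-2}c_ix_i$. It allows us to share out the $x_1$ copies of $\varpi_1$ and write $\lambda$ as a sum of pieces
\[
\varpi_i+a\varpi_1,\qquad 2\le i\le n-2,\quad 0\le a\le c_i.
\]
Call a piece \emph{odd} if $i+a$ is odd; it then has $a<c_i$. As $\sum ix_i$ is even, we can group the odd pieces in pairs. If one member of a pair has $a>0$, move one $\varpi_1$ from it to its partner, which makes both pieces even. Otherwise the pair adds up to $\varpi_i+\varpi_j$, with $i,j$ odd and between $3$ and $n-3$.

Now $\lambda$ is a sum of weights covered by Lemma~\ref{pieces}, so it has charge $\frac12\sum ix_i$. This is a multiple of $m$, hence $\lambda\in\M$.
\end{proof}

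\section{Types $B_r$, $C_r$ and $D_r$}\label{sec:BCD}

\subsection{The setup}

Let $E$ be the standard representation, $n=\dim E$, and $G=\SO(E)$ or $\Sp(E)$. For $\lie{so}(p,n-p)$ and $\lie{sp}(p,r-p)$, with $p\ge1$, there is an orthogonal decomposition
\[
E=(U_1\oplus U_1^*)\oplus\dots\oplus(U_p\oplus U_p^*)\oplus E_0
\]
with $U_i$ and $U_i^*$ isotropic and dual to each other. In the orthogonal case $\dim U_i=1$ and $L=\prod\GL(U_i)\times\SO(E_0)$. In the symplectic case $\dim U_i=2$ and $L=\prod\GL(U_i)\times\Sp(E_0)$.

Fix a nonzero $\lambda\in Q^+$. Let $h=k_1\ge k_2\ge\cdots$ be the column heights of the partition $(\lambda_1,\dots,\lambda_{r-1},|\lambda_r|)$, and put $|\lambda|=\sum k_a$. Then $\lambda=\sum_a\eta_{k_a}$, where $\eta_k=e_1+\dots+e_k$, except that $e_r$ is replaced by $-e_r$ if $\lambda_r<0$. We use the following facts \cite[Lectures 17 and 19]{FH91}.
\begin{itemize}
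\item In the orthogonal case, $V_{\eta_k}\cong\Lambda^kE\cong\Lambda^{n-k}E$ for $2k<n$. If $n=2r$, the two eigenspaces of the Hodge star on $\Lambda^rE$ are irreducible, with highest weights $e_1+\dots+e_{r-1}\pm e_r$.
\item In the symplectic case, $\eta_k=\varpi_k$ and $\Lambda^kE\cong V_{\varpi_k}\oplus\Lambda^{k-2}E$ for $1\le k\le r$.
\end{itemize}

\subsection{The necessary conditions}

Apart from $\lie{sp}(1,1)$, the conditions of Table~\ref{tab} for $\lie{so}(p,n-p)$ and $\lie{sp}(p,r-p)$ are exactly the conclusions of the next proposition.

\begin{proposition}\label{BCDnec}
Suppose that $\lambda\in\M$. Then:
\begin{enumerate}
\item[(i)] $h\le\codim E_0$;
\item[(ii)] if $\lie g$ is of type $B_r$ and $|\lambda|$ is odd, then $h\ge\dim E_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Realize $V_\lambda$ in $T=\bigotimes_a\Lambda^{k_a}E$. For $x=(x_1,\dots,x_h)\in E^h$, put
\[
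v(x)=\bigotimes_a\,(x_1\wedge\dots\wedge x_{k_a}).
\]
The vector given by Lemma~\ref{obstruction} is $v(x)$ for some basis $x$ of an isotropic subspace $F$.

(i) If $h>\codim E_0$, pick a nonzero $y\in F\cap E_0$, and an isotropic $y'\in E_0$ that is not orthogonal to $y$. Let $\gamma(t)\in L$ act by $t$ on $y$, by $t^{-1}$ on $y'$, and trivially on $\{y,y'\}^\perp$. We have $F\subset y^\perp=\CC y\oplus\{y,y'\}^\perp$. So as $t\to0$, the restriction of $\gamma(t)$ to $F$ converges to a map that kills $y$. All factors of $\gamma(t)v(x)$ therefore converge, and the first one tends to $0$. This contradicts Lemma~\ref{obstruction}.

(ii) Suppose that $h<\dim E_0$. For generic $z\in E^h$, with no isotropy condition, the projections of the $z_i$ to $E_0$ span a proper nondegenerate subspace. So the reflection $s$ along some nonisotropic vector of $E_0$ fixes every $z_i$. Since $\dim E_0$ is odd, $-s$ lies in $L$. It multiplies $v(z)$ by $(-1)^{|\lambda|}=-1$. Hence $\pi(v(z))=0$ for generic $z$, and by continuity for all $z$. This contradicts $\pi(v(x))\ne0$.
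\end{proof}

\subsection{The case $\lie{so}(p,n-p)$}

\begin{proof}[Proof of the Main Theorem for $\lie{so}(p,n-p)$]
It remains to show that the conditions of Proposition~\ref{BCDnec} are sufficient. Let $\eps_1,\dots,\eps_{2p}$ be the weights of $U_1,U_1^*,\dots,U_p,U_p^*$, in this order. Then $\sigma_d=0$ for all even $d$.

For $k\le h\le2p$, the weight $\eta_k$ has charge $k$. If $2k<n$, this is Lemma~\ref{charge}(iii). If $n=2r$ and $k=r\ge3$, consider the span $F$ of $r$ cyclically consecutive lines of our list. It contains some $U_i\oplus U_i^*$, so $F\neq F^\perp$. The Hodge star maps the line $\Lambda^rF$ to $\Lambda^r(F^\perp)$. Hence this line projects nontrivially to both eigenspaces, and both have charge $r$.

It follows that $\lambda$ has charge $|\lambda|$, and we are done if $|\lambda|$ is even. Otherwise $n$ is odd and $h\ge n-2p$. Then $V_{\eta_h}\cong\Lambda^{n-h}E$ also has charge $n-h$. Using this for the first column gives $\lambda$ the even charge $|\lambda|+n-2h$.
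\end{proof}

\subsection{The case $\lie{sp}(p,r-p)$}

\begin{lemma}\label{spcount}
Let $(p,r)\ne(1,2)$ and $1\le k\le\min(r,4p)$. As an $L$-module, $V_{\varpi_k}$ contains the trivial module if $k$ is even, and contains both $U_1$ and $U_1^*$ if $k$ is odd.
\end{lemma}

\begin{proof}
Write $[d]=t^{-d}+t^{2-d}+\dots+t^d$, so that $[a][b]=[a+b]+[a+b-2]+\dots+[\,|a-b|\,]$. For an irreducible $L$-module $X$, put
\[
f_X=\sum_j\dim\operatorname{Hom}_L(X,\Lambda^jE)\,t^{j-r}.
\]
For a plane $U$, the $\GL(U)$-module $\Lambda^\bullet(U\oplus U^*)$ contains the trivial module once in each of the degrees $0,2,4$. It contains $U$, and likewise $U^*$, once in each of the degrees $1,3$. With $s=r-2p$, the module $\Lambda^\bullet E_0$ has one $\Sp(E_0)$-invariant in each of the degrees $0,2,\dots,2s$. Therefore
\[
f_{\CC}=[2]^p\,[s],\qquad f_{U_1}=f_{U_1^*}=[1]\,[2]^{p-1}[s].
\]
Since $\Lambda^kE\cong V_{\varpi_k}\oplus\Lambda^{k-2}E$, the multiplicity of $X$ in $V_{\varpi_k}$ is the coefficient of $[r-k]$ when $f_X$ is expanded in the $[d]$.

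Put $j=|2p-k|\le2p$. Then $r-k=s\pm j\ge0$, so $[r-k]$ appears in $[j][s]$. By the product rule, $[1][2]^{p-1}$ contains $[j]$ for every odd $j<2p$, and $[2]^p$ contains $[j]$ for every even $j\le2p$, except when $p=1$ and $j=0$. In that last case $k=2$ and $s\ge1$, so $[r-k]=[s]$ still appears in $[2][s]$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $\lie{sp}(p,r-p)$]
Suppose first that $(p,r)\ne(1,2)$. By Proposition~\ref{BCDnec}, we need only show that $h\le4p$ implies $\lambda\in\M$. For each column of even height $k$, Lemma~\ref{spcount} gives $\varpi_k\in\M$. Since $|\lambda|$ is even, the columns of odd height can be paired off. For a pair of heights $k,l$, choose $X\subset V_{\varpi_k}$ isomorphic to $U_1$ and $Y\subset V_{\varpi_l}$ isomorphic to $U_1^*$. These planes are not isomorphic, hence are distinct. By Lemma~\ref{planes}, the invariant of $X\otimes Y$ has nonzero image in $V_{\varpi_k+\varpi_l}$. So $\lambda$ is a sum of elements of $\M$.

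Under $\lie{sp}(1,1)\cong\lie{so}(1,4)$, the weight $\lambda$ becomes $\mu=\frac12(\lambda_1+\lambda_2,\lambda_1-\lambda_2)$. The condition for $\lie{so}(1,4)$ is that $\mu_1+\mu_2=\lambda_1$ be even. For $\lambda\in Q$, this says that $\lambda_2$ is even.
\end{proof}

\subsection{The case $\lie{so}^*(2r)$}

Up to an automorphism of the root system $D_r$, the set attached to $\lie{so}^*(2r)$ is
\[
\Theta_r=\{\alpha_{r-1},\alpha_{r-3},\alpha_{r-5},\dots\}.
\]

\begin{proposition}\label{sostar}
For $r\ge4$, the set $\Theta_r$ is full in $D_r$.
\end{proposition}

\begin{proof}
The set $\{\alpha_{r-1},\alpha_r\}$ is attached to $\lie{so}(r-2,r+2)$. It is full, because the condition $\lambda_{2r-3}=0$ is empty for $r\ge4$. For $r=4$, triality carries it to $\Theta_4$. We continue by induction, using Lemma~\ref{glue}.

If $r\ge5$ is odd, then $\Theta_r$ is the set $\Theta_{r-1}$ of the subdiagram $\{\alpha_2,\dots,\alpha_r\}$. If $r\ge6$ is even, then $\Theta_r$ is the union of $\{\alpha_1\}$ and the set $\Theta_{r-2}$ of the subdiagram $\{\alpha_3,\dots,\alpha_r\}$, which is orthogonal to $\alpha_1$. Finally $\{\alpha_1\}$ is full in $D_r$, being conjugate to the subset $\{\alpha_r\}$ of a full set.
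\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
Only $\lie{so}^*(6)\cong\lie{su}(1,3)$ is left. Under this isomorphism, $\lambda$ becomes a weight $\mu$ of $A_3$ with
\[
\mu_2=\tfrac12(\lambda_1-\lambda_2-\lambda_3),\qquad \mu_3=\tfrac12(-\lambda_1+\lambda_2-\lambda_3).
\]
The condition $\mu_2\ge0\ge\mu_3$ of Section~\ref{sec:A} reads $|\lambda_3|\le\lambda_1-\lambda_2$.
\end{proof}

\end{document}
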